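\documentclass{article}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{result}{Result}

\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\tOmega}{\widetilde{\Omega}}
\newcommand{\tTheta}{\widetilde{\Theta}}
\DeclareMathOperator{\poly}{poly}

\begin{document}

\title{Tight Random-Order Streaming Lower Bounds for\\ Finding Small Dominating Sets and Set Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dominating set and set cover are two basic covering problems. In the first, one looks for the fewest vertices whose closed neighborhoods contain every vertex of a graph. In the second, one looks for the fewest of $m$ given sets whose union is a universe of $n$ elements.

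We consider single-pass algorithms that receive the edges, or the set--element pairs, in uniformly random order. We prove that finding an $\alpha$-approximate dominating set of an $n$-vertex graph takes $\tOmega(n^2/\alpha)$ memory for every $\alpha \le \sqrt{n}/\poly\log n$. The corresponding bound for set cover is $\tOmega(mn/\alpha)$. Both bounds are tight up to logarithmic factors. They were previously known for adversarial orders, by the work of Assadi, Khanna and Li (STOC 2016). It follows that the $\tO(\sqrt n)$ ratio of the semi-streaming algorithm of Khanna and Konrad (ITCS 2022) is optimal, up to logarithmic factors, even on randomized streams.

The same construction shows that estimating the optimal cover size within a factor $\alpha$ takes $\tOmega(mn/\alpha^2)$ memory for $\alpha$ up to roughly $n^{1/3}$. This bound is tight as well.
\end{abstract}

\section{Introduction}
Given a graph $G=(V,E)$, the \emph{minimum dominating set problem} asks for a smallest $D\subseteq V$ such that every vertex is in $D$ or has a neighbor in $D$. It is the special case of \emph{set cover} in which the sets are the closed neighborhoods. When a graph is streamed edge by edge, each neighborhood is scattered over the whole stream. The corresponding model for set cover is therefore the \emph{edge-arrival} model, whose stream consists of the pairs $(S,e)$ with $e\in S$.

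Streaming set cover was first studied with sets that arrive whole, e.g., \cite{ER14,DIMV14,CW16,Ass17,AS26}. For a single pass, Emek and Ros\'en~\cite{ER14} showed that the best ratio achievable with $\tO(n)$ memory is about $\sqrt n$. Assadi, Khanna and Li~\cite{AKL16} determined the price of a better ratio $\alpha=o(\sqrt n)$. Finding a cover takes $\tTheta(mn/\alpha)$ memory, and estimating its size takes $\tTheta(mn/\alpha^2)$. Khanna and Konrad~\cite{KK22} then obtained an $\tO(\sqrt n)$-approximation of dominating set with $\tO(n)$ memory under edge arrivals. Together, these results describe the problem for adversarial orders. Near-linear memory suffices at ratio $\tO(\sqrt n)$, and about $n^2/\alpha$ is needed below it.

Much less is known when the edges arrive in random order, an assumption that can be very powerful. For maximum matching, it allows a $(1-\varepsilon)$-approximation in one semi-streaming pass~\cite{FHM26}. It also helps for set cover. Khanna, Konrad and Alexandru~\cite{KKA23} proved that, for $m$ sufficiently large relative to $n$, an $\tO(\sqrt n)$-approximation needs $\tTheta(m)$ memory in adversarial order but only $\tO(m/\sqrt n)$ in random order. Their algorithm saves memory but does not improve the ratio.

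Some lower bounds of \cite{AKL16,Ass17} do hold when whole sets arrive in random order. There, with constant probability, a decisive set is entirely absent from the first half of the stream. This argument is unavailable for randomly ordered pairs, since every prefix contains a random sample of every large set. We know of no earlier result that excludes even an $O(\log n)$-approximation of dominating set with $\tO(n)$ memory. \emph{Can a random edge order be used to break the $\sqrt n$ barrier, or at least to reduce the memory needed below it?}

\subsection{Our contributions}
Our main result answers both parts of this question negatively.

\begin{result}[Theorems~\ref{thm:find} and~\ref{thm:ds} summarized]\label{res:find}
Let $\alpha\le\sqrt n/\poly\log n$. A single-pass algorithm that finds an $\alpha$-approximate dominating set of an $n$-vertex graph over randomized streams needs $\tOmega(n^2/\alpha)$ memory. For set cover, the bound is $\tOmega(mn/\alpha)$ whenever $\alpha\le\min\{\sqrt n,m\}/\poly\log(mn)$.
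\end{result}

The algorithm only has to name the chosen sets. It need not say which of them covers which element. A smaller bound holds even if it only has to report a number.

\begin{result}[Theorems~\ref{thm:est} and~\ref{thm:ds} summarized]\label{res:est}
A single-pass algorithm that estimates the optimum within a factor $\alpha$ over randomized streams needs
\begin{itemize}
\item $\tOmega(n^2/\alpha^2)$ memory for dominating set, when $\alpha\le n^{1/3}/\poly\log n$;
\item $\tOmega(mn/\alpha^2)$ memory for set cover, when $\alpha\le\min\{n^{1/3},m\}/\poly\log(mn)$.
\end{itemize}
\end{result}

Algorithms that work in every order match both results up to logarithmic factors; see Section~\ref{sec:upper}. Result~\ref{res:est} leaves open the cost of estimation for ratios between $n^{1/3}$ and $\sqrt n$.

The outline of our instances comes from \cite{AKL16}. All elements outside a small target set are easy to cover. One of many random sets contains the target set, except for a few stray elements that are hard to identify. Our main contribution is a way to keep the target set hidden during a $1/O(\log(mn))$ fraction of a randomized stream. Earlier random-order lower bounds hide information in parity gadgets, e.g., \cite{CCM08,AB21}. Whether an element is covered is an OR of its pairs rather than a parity, and we hide it by matching moments, a method from support-size estimation~\cite{RRSS09,WY19}.

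\section{Preliminaries}
\paragraph{Notation.}
A set cover instance has universe $[n]$ and $m$ named sets. We put
\[
K=\lceil 2\log_2(mn)\rceil \qquad\text{and}\qquad \tau=\frac{1}{12K}.
\]
The notation $\tO$, $\tOmega$, $\tTheta$ hides powers of $K$. Entropy $\mathrm{H}$ and mutual information $\mathrm{I}$ use natural logarithms. The \emph{distance} between two random variables is the total variation distance between their laws.

\paragraph{Set cover.}
An instance is \emph{feasible} if every element is in some set, and then $\opt$ is the size of a smallest cover. An algorithm \emph{finds an $\alpha$-approximation} if it outputs the names of at most $\alpha\cdot\opt$ sets that cover $[n]$. It \emph{computes an $\alpha$-estimate} if it outputs a number in $[\opt,\alpha\cdot\opt]$. In both cases it has to succeed on every feasible instance with probability at least $2/3$, over its coins and the stream order. The definitions for dominating set are analogous.

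\paragraph{Randomized streams.}
Each pair $(S,e)$ with $e\in S$ appears exactly once. We generate the random order by giving each pair an independent uniform \emph{time} in $[0,1]$. A pair is \emph{early} if its time is at most $\tau$, and \emph{late} otherwise. An algorithm with $s$ bits of memory is in one of $2^s$ states between consecutive pairs. Our lower bounds allow it unlimited computation, free access to a random string, and knowledge of the time of the pair that it is reading.

\paragraph{Probability tools.}
We use the following standard facts.
\begin{enumerate}
\item[(A)] A binomial variable with mean $\mu$ is at most $\mu/2$ with probability at most $e^{-\mu/8}$.
\item[(B)] If $a\sim\Bin(w,1/4)$ and $r\ge 1$ is an integer, then $a$ and $a+r$ are at distance $O(r/\sqrt w)$. Indeed, the law of $a$ is unimodal, so the distance between $a$ and $a+1$ is the largest point probability of $a$.
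\item[(C)] Two laws with Kullback--Leibler divergence $\delta$ are at distance at most $\sqrt{\delta/2}$.
\item[(D)] If $X_1,X_2,\dots$ are independent, then $\sum_j \mathrm{I}(X_j;Y)\le \mathrm{H}(Y)$ for every $Y$.
\end{enumerate}
A random set $X$ is \emph{$p$-spread} if $\Pr[W\subseteq X]\le p^{|W|}$ for every set $W$. A uniform $w$-subset of an $N$-set is $(w/N)$-spread. A union of independent $p$-spread sets on disjoint ground sets is $p$-spread. If $X$ is $p$-spread, $Q$ is a fixed set and $k\ge 6p|Q|$ is a positive integer, then
\begin{equation}\label{eq:tail}
\Pr\big[|X\cap Q|\ge k\big]\le\binom{|Q|}{k}p^k\le\left(\frac{ep|Q|}{k}\right)^k\le 2^{-k}.
\end{equation}

\section{The Base Gadget}\label{sec:gadget}
We want a few sets to cover everything outside a target set $T$, without letting the early pairs reveal $T$. The single set $[n]\setminus T$ does not achieve this, because each of its early pairs names an element outside $T$. We use $K^2$ \emph{base sets} instead, and place each element in a random number of them.

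A \emph{schedule} for an element is a collection of base sets together with a time for each of them. Its \emph{early part} consists of the members with time at most $\tau$, along with their times. Let $J$ be the centered binomial variable with
\[
\Pr[J=j]=4^{-K}\binom{2K}{K+j},\qquad -K\le j\le K.
\]
To draw an \emph{even schedule}, sample $J$ conditioned on being even, choose a uniformly random collection of $J^2$ base sets, and give them independent uniform times. An \emph{odd schedule} is drawn in the same way with $J$ conditioned on being odd. Alternating weights on perfect squares also appear in \v{S}palek's dual polynomial for OR~\cite{Spa08}.

An odd schedule always covers its element, while an even schedule may leave it uncovered. Nevertheless, their early parts are almost identically distributed.

\begin{lemma}\label{lem:gadget}
(i) An odd schedule is never empty, and an even schedule is empty with probability at least $1/(2K)$. (ii) An even and an odd schedule can be coupled so that their early parts differ with probability at most $2^{-K}$.
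\end{lemma}
\begin{proof}
The finite difference of order $2K$ vanishes on polynomials of degree less than $2K$. Hence every such polynomial $P$ satisfies
\begin{equation}\label{eq:difference}
\E\big[(-1)^J P(J)\big]=0.
\end{equation}
Taking $P=1$ shows that $J$ is even with probability $1/2$. Zero is the most likely of the $2K+1$ values of $J$, so $\Pr[J=0\mid J\text{ even}]\ge 2/(2K+1)\ge 1/(2K)$. If $J$ is odd, then $J^2\ge1$. This proves (i).

Given its size, the early part of either schedule is a uniformly random collection of base sets with independent uniform times in $[0,\tau]$. It therefore suffices to compare the two sizes. Given $J$, the size has generating function $(1+\tau(x-1))^{J^2}$. The difference between the even and the odd generating function is thus
\[
\sum_{k\ge0}\Delta_k\,\tau^k(x-1)^k,\qquad
\Delta_k=\E\left[\binom{J^2}{k}\,\middle|\,J\text{ even}\right]-\E\left[\binom{J^2}{k}\,\middle|\,J\text{ odd}\right].
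\]
Since $\binom{J^2}{k}$ is a polynomial of degree $2k$ in $J$, \eqref{eq:difference} gives $\Delta_k=0$ for $k<K$. For $k\ge K$ we have $|\Delta_k|\le\binom{K^2}{k}\le(eK)^k$. The absolute values of the coefficients of $(x-1)^k$ sum to $2^k$. So the distance between the two sizes is at most
\[
\frac12\sum_{k\ge K}(2eK\tau)^k\le\frac12\sum_{k\ge K}2^{-k}=2^{-K}.\qedhere
\]
\end{proof}

\section{$\tOmega(mn/\alpha)$ Memory for Finding a Cover}\label{sec:find}
\subsection{A Hard Distribution}
Let $\eta>0$ be a sufficiently small absolute constant. Constants hidden by $O(\cdot)$ do not depend on $\eta$. We assume that
\begin{equation}\label{eq:range}
1\le\alpha\le\eta^2\,\frac{\min\{\sqrt n,m\}}{K^5},
\end{equation}
and we set $d=\lfloor\eta n/(\alpha K^4)\rfloor$, $q=d/n$ and $m'=m-K^2$. From \eqref{eq:range} we get $n\ge\eta^{-4}K^{10}$ and
\begin{equation}\label{eq:params}
d\ge\frac{\alpha K^6}{\eta},\qquad
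\frac{\eta}{2\alpha K^4}\le q\le\frac{\eta}{\alpha K^4},\qquad
m'\ge\frac m2,\qquad qm'\ge K.
\end{equation}
An instance consists of the $K^2$ base sets and $m'$ further sets $R_1,\dots,R_{m'}$, called \emph{rows}. For an integer $r\ge0$, the distribution $\cD_r$ is defined as follows, with fresh randomness in each step.
\begin{enumerate}
\item Each row is an independent uniform $d$-subset of $[n]$. Its pairs get independent uniform times.
\item Choose $j^*\in[m']$ uniformly. Let $T_0$ contain each element of $R_{j^*}$ independently with probability $1/4$.
\item Choose $f_1,\dots,f_r\in[n]$ independently and uniformly. We call them \emph{strays}. Let $T=T_0\cup\{f_1,\dots,f_r\}$.
\item For every element, independently draw an even and an odd schedule, coupled as in Lemma~\ref{lem:gadget}. The element joins the base sets according to its even schedule if it is in $T$, and according to its odd schedule otherwise.
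\end{enumerate}
Given the resulting set system, all its pairs have independent uniform times. So $\cD_r$ produces a randomized stream. Let $H$ be the set of elements whose even schedule is empty. The elements that lie in no base set are exactly those of $T\cap H$.

Fix an algorithm with $s$ bits of memory. Let $X$ be the set of early pairs of all rows. Let $X_j$ be the set of elements in the early pairs of $R_j$, and let $w_j=|X_j|$. We collect the following in one variable $Z$:
\begin{itemize}
\item the random string of the algorithm;
\item both schedules of every element;
\item the late pairs of all rows, with their times;
\item for each row, the list of times of its early pairs, ordered by element but without the elements themselves.
\end{itemize}
Given $Z$, the numbers $w_j$ are fixed and the sets $X_j$ are independent. Each $X_j$ is a uniform $w_j$-subset of the $n-d+w_j$ elements that are not late in $R_j$. As $w_j/(n-d+w_j)\le d/n$, the set $X$ is $q$-spread given $Z$.

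We call $Z$ \emph{good} if the two schedules of every element have the same early part, $w_j\ge\tau d/2$ for every $j$, and $|H|\ge n/(4K)$.

\begin{lemma}\label{lem:good}
With probability $1-O(\eta)$, the variable $Z$ is good and every element lies in some row.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:gadget} and fact (A), the failure probability is at most
\[
n2^{-K}+me^{-\tau d/8}+e^{-n/(16K)}+ne^{-qm'}.
\]
By \eqref{eq:range} and \eqref{eq:params}, each of $\tau d/8$, $n/(16K)$ and $qm'$ is at least $K$. Since $2^{-K}\le(mn)^{-2}$, the sum is $O(1/n)=O(\eta)$.
\end{proof}

Suppose that $Z$ is good. Then the early part of the stream is determined by $(Z,X)$, whatever $T$ is. So the state $M$ of the algorithm after the early pairs is a function of $(Z,X)$. The late part of the stream is determined by $(Z,T)$, so the output is a function $\Out(Z,M,T)$. We extend $\Out$ arbitrarily to arguments that never occur. When $Z$ is not good, we let $M$ be a fixed state.

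\subsection{Hiding the Strays}
An element of $T$ may have no late pair with $R_{j^*}$ for two reasons. Its pair may have arrived early, or it may be a stray. We show that a small memory cannot tell these cases apart.

A \emph{$b$-bit summary} is a function $Y$ of $(Z,X)$ that takes at most $2^b$ values for each value of $Z$. The \emph{view} is the tuple $(Z,Y,j^*,T)$. For $r\ge1$, we attach $r$ \emph{marks} to the view. Under $\cD_r$, the marks are $(f_1,\dots,f_r)$. Under $\cD_0$, they are a uniformly random sequence of $r$ distinct elements of $T\cap X_{j^*}$, or a failure symbol if this set is too small.

\begin{lemma}\label{lem:hide}
For every $b$-bit summary and every $r\ge1$, the marked views under $\cD_r$ and $\cD_0$ are at distance
\[
O\left(\eta+\frac{r}{\sqrt{\tau d}}+\sqrt{rq}+\sqrt{\frac{rb}{\tau dm}}\right).
\]
\end{lemma}
\begin{proof}
The pair $(Z,j^*)$ has the same law under both distributions, and $Z$ is good with probability $1-O(\eta)$. Condition on a good value of $Z$. Let $\kappa_j=\mathrm{I}(X_j;Y)$ under this conditioning. By fact (D),
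\begin{equation}\label{eq:info}
\sum_j\kappa_j\le b.
\end{equation}
The index $j^*$ is independent of $(X,Y)$. Fix $j^*=j$ and write $w=w_j\ge\tau d/2$. The set $T_0\setminus X_j$ is a random subset of the late elements of $R_j$. It has the same law under both distributions and is independent of the remaining choices, so we fix it too. We may assume that $r\le\sqrt w$, since otherwise the claimed bound is trivial. Then $r\le w/8$ by \eqref{eq:params}.

Let $e_1,\dots,e_w$ be a uniformly random ordering of $X_j$, and define
\[
\delta_k=\ln n-\mathrm{H}(e_k\mid Y,e_1,\dots,e_{k-1})\ge0.
\]
The sequence $e_1,\dots,e_w$ is exchangeable given $Y$, and conditioning does not increase entropy. Hence $\delta_1\le\dots\le\delta_w$. Without conditioning on $Y$, it is a uniform sequence of $w$ distinct elements out of $n-d+w$, so its entropy is at least $w\ln(n-d)$. Therefore
\[
\sum_{k=1}^w\delta_k=w\ln n-\mathrm{H}(e_1,\dots,e_w\mid Y)\le w\ln\frac{n}{n-d}+\kappa_j\le 2qw+\kappa_j.
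\]
By monotonicity,
\begin{equation}\label{eq:delta}
\delta_k\le 4q+\frac{2\kappa_j}{w}\qquad\text{for all }k\le w/2.
\end{equation}

We can generate $T_0\cap X_j$ as $\{e_1,\dots,e_a\}$, where $a\sim\Bin(w,1/4)$ is independent of everything else. Consider three ways to produce the rest of $T$ and the marks:
\begin{center}
\begin{tabular}{lll}
 & rest of $T$ & marks\\ \hline
(I) & $\{e_1,\dots,e_a\}\cup\{f_1,\dots,f_r\}$ & $(f_1,\dots,f_r)$\\
(II) & $\{e_1,\dots,e_{a+r}\}$ & $(e_{a+1},\dots,e_{a+r})$\\
(III) & $\{e_1,\dots,e_a\}$ & $(e_{a-r+1},\dots,e_a)$
\end{tabular}
\end{center}
An entry with an index outside $[w]$ is read as the failure symbol. Together with $Y$, line (I) gives the marked view under $\cD_r$, and line (III) gives the marked view under $\cD_0$.

Line (II) is obtained from line (III) by replacing $a$ with $a+r$. By fact (B), they are at distance $O(r/\sqrt w)$.

To compare (I) and (II), note that $a+r>w/2$ has probability $O(1/w)$ by Chebyshev's inequality. Fix any other value of $a$. By the chain rule, the divergence of the law of $(Y,e_1,\dots,e_{a+r})$ from the law of $(Y,e_1,\dots,e_a,f_1,\dots,f_r)$ equals $\delta_{a+1}+\dots+\delta_{a+r}$. By \eqref{eq:delta} and fact (C), their distance is at most $\sqrt{2rq+r\kappa_j/w}$.

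Altogether, the distance given $j^*=j$ is
\[
O\left(\frac{r}{\sqrt{\tau d}}+\sqrt{rq}+\sqrt{\frac{r\kappa_j}{\tau d}}\right).
\]
We finish by averaging over $j\in[m']$, using \eqref{eq:info}, $m'\ge m/2$ and the concavity of the square root.
\end{proof}

\subsection{From Hidden Strays to Uncovered Elements}
Lemma~\ref{lem:hide} applies to events that are determined by the marked view. Whether the output covers a stray is not such an event, because it also depends on early pairs that the algorithm may have forgotten. To handle this, we add to the memory a short list $F$ of early pairs, such that the remaining early pairs are still spread. This is a standard decomposition; see \cite{GLMWZ15,KZ24}. We include its proof.

\begin{lemma}\label{lem:spread}
There is a function $F$ of $(Z,X)$, equal either to $\bot$ or to a subset of $X$ of size at most $s+7$, such that the following hold given any value of $Z$: (i) $\Pr[F=\bot]\le2^{-7}$; (ii) given any value of $(M,F)$ with $F\ne\bot$, the set $X\setminus F$ is $2q$-spread.
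\end{lemma}
\begin{proof}
Fix $Z$. For each value of $M$, let $\cA$ be the family of sets $X$ that produce it. As long as $\Pr[X\in\cA]\ge2^{-s-7}$, choose an inclusion-maximal set $F$ with
\begin{equation}\label{eq:maximal}
\Pr[F\subseteq X\mid X\in\cA]\ge(2q)^{|F|}.
\end{equation}
Such a set exists, because the empty set satisfies \eqref{eq:maximal}. Assign $F$ to all members of $\cA$ that contain it, and remove them from $\cA$. When the process stops, assign $\bot$ to the remaining members. There are at most $2^s$ values of $M$, which proves (i).

Since $X$ is $q$-spread, every chosen $F$ satisfies $q^{|F|}\ge\Pr[F\subseteq X]\ge2^{-s-7}(2q)^{|F|}$. Thus $|F|\le s+7$.

No set $F$ is chosen twice for the same value of $M$. So conditioning on $(M,F)$ is the same as conditioning on $X\in\cA$ and $F\subseteq X$, for the family $\cA$ at the moment when $F$ was chosen. Let $W$ be nonempty and disjoint from $F$. By maximality, $\Pr[F\cup W\subseteq X\mid X\in\cA]<(2q)^{|F|+|W|}$. Dividing by \eqref{eq:maximal} proves (ii).
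\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:find}
There is a constant $c>0$ such that the following holds for $1\le\alpha\le c\min\{\sqrt n,m\}/K^5$. Every single-pass algorithm that finds an $\alpha$-approximate set cover over randomized streams uses $\Omega\big(mn/(\alpha K^7)\big)$ bits of memory.
\end{theorem}
\begin{proof}
Take $c=\eta^2$. We assume that $s\le\eta dm/K^3$ and derive a contradiction. By \eqref{eq:params}, this proves the claimed bound.

Let $r=20K$ and $A=22\alpha K^2$. If every element lies in some row, an instance from $\cD_r$ is covered by the base sets, the row $R_{j^*}$, and one row per stray. Then $\alpha\cdot\opt\le\alpha(K^2+1+r)\le A$. Let $\cC=\cC(Z,M,T)$ be the family of rows in $\Out(Z,M,T)$ if that output has at most $A$ sets, and let $\cC=\emptyset$ otherwise.

We use the summary $Y=(M,F)$ from Lemma~\ref{lem:spread}, which has $b=O((s+1)K)$ bits. By \eqref{eq:params} and the assumption on $s$,
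\[
\frac{r^2}{\tau d}=O\left(\frac{K^3}{d}\right)=O(\eta),\qquad rq=O(\eta),\qquad \frac{rb}{\tau dm}=O\left(\frac{(s+1)K^3}{dm}\right)=O(\eta).
\]
So the distance in Lemma~\ref{lem:hide} is $O(\sqrt\eta)$. Call a pair of a row \emph{known} if it is late or belongs to $F$, and \emph{unknown} otherwise. Here $\bot$ is treated as the empty list. We bound separately the probability that $\cC$ covers a stray by a pair of each kind.

\paragraph{Known pairs.}
Let $L$ be the set of elements that have a known pair with a row of $\cC$ other than $R_{j^*}$. The view determines $L$. We first bound the probability that some mark lies in $L$ under $\cD_0$.

Let $g=\lceil6qd\rceil+K$. By \eqref{eq:tail}, with probability at least $1-m2^{-K}$, every other row shares fewer than $g$ elements with $R_{j^*}$. In that case $|L\cap R_{j^*}|\le Ag$. The size of $T\cap X_{j^*}$ has law $\Bin(d,\tau/4)$, so it is at least $\tau d/8\ge r$ with probability $1-O(\eta)$. Given the instance, the times and the view, each mark is uniform in $T\cap X_{j^*}\subseteq R_{j^*}$. Hence some mark lies in $L$ with probability at most
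\[
O(\eta)+\frac{8rAg}{\tau d}=O(\eta)+O\left(\alpha K^4q+\frac{\alpha K^5}{d}\right)=O(\eta).
\]
By Lemma~\ref{lem:hide}, under $\cD_r$ some stray lies in $L$ with probability $O(\sqrt\eta)$.

\paragraph{Unknown pairs.}
Condition on $Z$ and on a value of $(M,F)$ with $F\ne\bot$. For each $U\subseteq[n]$ with $|U|\le d+r$, define
\[
Q_U=\big\{(R_j,e): e\in[n],\ R_j\in\cC(Z,M,U\cup\{e\})\big\},
\]
where rows are identified by their names. This is a fixed set of at most $An$ potential pairs. Let $k=\lceil\sqrt\eta\,n/r\rceil$. For small $\eta$, \eqref{eq:params} gives
\[
12qAn\le\frac{264\eta n}{K^2}\le k\qquad\text{and}\qquad 4dK\le\frac{4\eta n}{K^3}\le k.
\]
The set $X\setminus F$ is $2q$-spread, so by \eqref{eq:tail} it contains $k$ or more pairs of $Q_U$ with probability at most $2^{-k}$. The number of choices of $U$ is at most $(n+1)^{d+r}\le2^{2dK}\le2^{k/2}$. Hence, with probability at least $1-2^{-k/2}=1-O(\eta)$,
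\begin{equation}\label{eq:all-U}
|(X\setminus F)\cap Q_U|<k\qquad\text{for all such }U.
\end{equation}

Event \eqref{eq:all-U} depends only on $(Z,X)$. Suppose that it holds. Fix an index $i$ and all random choices of $\cD_r$ other than $f_i$. Let $U$ consist of $T_0$ and the other strays, so that $T=U\cup\{f_i\}$. If $f_i$ has an unknown pair with a row of $\cC$, then this pair lies in $(X\setminus F)\cap Q_U$. By \eqref{eq:all-U}, this happens for at most $k-1\le\sqrt\eta\,n/r$ of the $n$ equally likely values of $f_i$.

Summing over $i$, the probability that $F=\bot$ or that some stray has an unknown pair with a row of $\cC$ is at most $2^{-7}+O(\sqrt\eta)$.

\paragraph{An uncovered element.}
If $Z$ is good, then no stray lies in $H$ with probability at most $(1-1/(4K))^{20K}\le e^{-5}$. Some stray lies in $R_{j^*}$ with probability at most $rq=O(\eta)$. Combining all these bounds with Lemma~\ref{lem:good}, the following hold together under $\cD_r$ with probability at least $1-e^{-5}-2^{-7}-O(\sqrt\eta)>0.9$:
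\begin{itemize}
\item $Z$ is good, the instance is feasible, and $\alpha\cdot\opt\le A$;
\item some stray lies in $H$, and hence in no base set;
\item no stray lies in a row of $\cC$.
\end{itemize}
In this event, the output either has more than $\alpha\cdot\opt$ sets or is not a cover. But the algorithm fails on each feasible instance with probability at most $1/3$, a contradiction.
\end{proof}

The proof bounds the memory only at time $\tau$. The theorem therefore holds even for algorithms that may store all the late pairs.

\section{Estimation and Dominating Set}
We first apply Lemma~\ref{lem:hide} with many strays to obtain the bound for estimation. We then transfer both bounds to graphs, and finally recall the matching algorithms.

\subsection{Estimating the Optimum}
\begin{theorem}\label{thm:est}
There is a constant $c>0$ such that the following holds for $1\le\alpha\le c\min\{n^{1/3},m\}/K^5$. Every single-pass algorithm that computes an $\alpha$-estimate for set cover over randomized streams uses $\Omega\big(mn/(\alpha^2K^9)\big)$ bits of memory.
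\end{theorem}
\begin{proof}
Take $c=\eta^2$, so that \eqref{eq:range} holds, and let $r=\lceil16\alpha K^4\rceil$. We assume that $s\le\eta\tau dm/r$ and derive a contradiction. By \eqref{eq:params}, this proves the claimed bound.

\paragraph{The gap.}
Under $\cD_0$, the base sets and $R_{j^*}$ always form a cover, so $\opt\le K^2+1$.

Now consider $\cD_r$. If $Z$ is good, the number of indices $i$ with $f_i\in H$ is binomial with mean at least $r/(4K)$. By fact (A), it is at least $r/(8K)$ with probability $1-O(\eta)$. Each of these strays has to be covered by a row. Since $rq\le17\eta$, the probability that some row contains $f_i$ for $K$ or more indices $i$ is at most $m(rq)^K\le m2^{-K}$. Together with Lemma~\ref{lem:good}, this shows that with probability $1-O(\eta)$ the instance is feasible and
\[
\opt>\frac{r}{8K^2}\ge2\alpha K^2\ge\alpha(K^2+1).
\]
So the output exceeds $\alpha(K^2+1)$ with probability at most $1/3$ under $\cD_0$, and with probability at least $2/3-O(\eta)$ under $\cD_r$.

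\paragraph{Indistinguishability.}
Apply Lemma~\ref{lem:hide} with $Y=M$ and $b=s$. We have
\[
\frac{r^2}{\tau d}=O\left(\frac{\alpha^3K^{13}}{\eta n}\right)=O(\eta),\qquad rq=O(\eta),\qquad\frac{rs}{\tau dm}\le\eta.
\]
Thus the two views are at distance $O(\sqrt\eta)$. The view determines the output whenever $Z$ is good, so the two outputs are also at distance $O(\sqrt\eta)$. For small $\eta$, this contradicts the gap.
\end{proof}

\subsection{Dominating Set}
\begin{theorem}\label{thm:ds}
There is a constant $c>0$ such that the following hold for single-pass algorithms on randomized edge streams of $N$-vertex graphs.
\begin{enumerate}
\item[(i)] For $1\le\alpha\le c\sqrt N/\log^5N$, finding an $\alpha$-approximate dominating set takes $\Omega\big(N^2/(\alpha\log^7N)\big)$ bits.
\item[(ii)] For $1\le\alpha\le cN^{1/3}/\log^5N$, computing an $\alpha$-estimate of the minimum size of a dominating set takes $\Omega\big(N^2/(\alpha^2\log^9N)\big)$ bits.
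\end{enumerate}
Both bounds hold for bipartite graphs.
\end{theorem}
\begin{proof}
Let $n=\lfloor(N-1)/2\rfloor$ and $m=N-1-n$. Given a feasible set cover instance, create a vertex for each element, a vertex for each set, and one more vertex $u$. Join each set to its elements and to $u$. This graph is bipartite.

A cover together with $u$ is a dominating set. Conversely, a dominating set $D$ yields a cover of size at most $|D|$: keep its sets, drop $u$, and replace each of its elements by a set that contains it. So the minimum size of a dominating set lies between $\opt$ and $\opt+1\le2\,\opt$.

A set cover algorithm can simulate a graph algorithm as follows. It takes independent uniform times for the $m$ edges at $u$ from its random string, and inserts these edges into the stream at those times. This needs only a count of the edges inserted so far, and the simulated stream is in uniformly random order. For (i), it also stores one set containing each element, using $O(N\log N)$ bits.

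The simulation finds a $2\alpha$-approximation in case (i) and computes a $2\alpha$-estimate in case (ii). The claims follow from Theorems~\ref{thm:find} and~\ref{thm:est}, because the extra memory is of lower order in the stated ranges.
\end{proof}

\subsection{Matching Upper Bounds}\label{sec:upper}
The next two algorithms are adapted from \cite{AKL16}, and the second uses the element sampling of \cite{DIMV14}. We include them to confirm that they work under edge arrivals. They also apply to dominating set, where each vertex covers itself and each edge gives two pairs. Their running time is not polynomial.

\begin{lemma}\label{lem:upper}
Let $1\le\alpha\le\min\{m,n\}$. In one pass over any order of the pairs, an $\alpha$-approximate cover can be found with $O(mn/\alpha)$ bits, and an $\alpha$-estimate can be computed with $\tO(mn/\alpha^2)$ bits.
\end{lemma}
\begin{proof}
To find a cover, split the sets into $O(m/\alpha)$ groups of size at most $\alpha$. Maintain the union of each group as an $n$-bit vector. At the end, output all sets in a smallest collection of groups that covers $[n]$. This collection has at most $\opt$ groups.

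To estimate, store the whole input if $\alpha<6K$. Otherwise let $h=\alpha/(6K)$. Call an element \emph{light} if it lies in fewer than $m/h$ sets. The other elements can be covered by at most $hK$ sets, since $\lfloor h\ln n\rfloor+1$ random sets cover them with positive probability. Sample each element with probability $1/h$, and store its first $\lceil m/h\rceil$ pairs. We stop if more than $10n/h$ elements are sampled, which has probability at most $1/10$. The stored pairs determine the minimum number $k\le\opt$ of sets that cover the sampled light elements.

Suppose that a family of $i$ sets misses more than $(i+1)hK$ light elements. It covers all sampled light elements with probability at most $e^{-(i+1)K}$. So, except with probability $\sum_{i\ge0}m^ie^{-(i+1)K}\le1/10$, no such family does. In that case
\[
\opt\le k+(k+1)hK+hK\le3(k+1)hK\le\alpha\cdot\opt,
\]
and we output $3(k+1)hK$.
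\end{proof}

\section{Conclusion and Future Work}
For ratios up to $\sqrt n$ divided by a polylogarithmic factor, a random edge order saves at most logarithmic factors in the memory needed to find a dominating set or a set cover. The reason is that polylogarithmically many base sets can conceal, for a noticeable fraction of the stream, which elements they fail to cover.

Three questions remain.
(1) How much memory does estimation need when $\alpha$ lies between $n^{1/3}$ and $\sqrt n$? Our proof hides the strays within the fluctuation of the number of early pairs of one row, and this is where it requires $\alpha\le n^{1/3}$.
(2) Does a random edge order help when two or more passes are allowed? Our gadget hides the target set only at the start of the first pass.
(3) What is the exact power of the logarithm in Theorem~\ref{thm:find}? In particular, is $\Omega(mn/\alpha)$ memory necessary?

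\end{document}
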